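\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Wb}{\overline{W}_{\!n}}

\title[Component sizes of a critical random graph]{A short proof of the scaling limit for the component sizes of a critical random graph with i.i.d.\ degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G_n$ be a critical configuration model with $n$ independent, identically distributed degrees. Joseph proved that its ranked component sizes, once rescaled, converge in distribution in $\ell^2$ to the excursion lengths of a process with independent increments, both when the degrees have a finite third moment and when they follow a power law with exponent in $(3,4)$. We give one short proof for the two cases, which also covers the simple graph. The component sizes are the eigenvalues of the kernel recording whether two vertices are connected. By the Hoffman--Wielandt inequality, it is then enough to treat two vertices at a time and to bound the components found late in the exploration. That bound follows from an elementary inequality for exponential clocks. We need no convergence theorem for excursions, no size-biased point processes and no estimate on subcritical graphs.
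\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Aldous \cite{A97} showed that the component sizes of the critical Erd\H{o}s--R\'enyi graph, divided by $n^{2/3}$, converge in $\ell^2$ to the excursion lengths of a reflected Brownian motion with parabolic drift. For random graphs with prescribed degrees, the critical point was located by Molloy and Reed \cite{MR}. The analogue of Aldous's limit was obtained by Riordan \cite{R} for bounded degrees, and by Joseph \cite{J} for i.i.d.\ degrees with a finite third moment. Joseph also found a different limit for power laws with exponent in $(3,4)$.

Dhara, van der Hofstad, van Leeuwaarden and Sen \cite{D1,D2} extended these results to deterministic degree sequences and to the whole critical window. Conchon-Kerjan and Goldschmidt \cite{CG} obtained the metric limit of the i.i.d.\ model through a change of measure. Both \cite{D2} and \cite{CG} settle Joseph's conjecture that the power law limit also holds for the simple graph.

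The proofs of $\ell^2$ convergence in \cite{J,D1,D2} share one plan. A walk encoding the graph is shown to converge, its long excursions are matched with those of the limit, and the remaining components are shown to be negligible in $\ell^2$. The last two steps rely on substantial further results. In \cite{J} they are taken from \cite[Section~3.4]{A97} and \cite[Proposition~17]{AL}, which rest on Aldous's theory of size-biased point processes. That theory is used again in \cite{D1}, while \cite{D2} removes the vertices of largest degree and applies Janson's bound \cite{Jsus} on the susceptibility of a subcritical graph.

\subsection{The present approach}

We reprove the theorems of \cite{J} on component sizes, with the same hypotheses and the same topology, without any of those results. There are three simplifications.

First, we never match excursions. Place the vertices on the half-line in their order of discovery, and let $K_n(s,t)$ indicate that the vertices at $s$ and $t$ are connected. The squared $\ell^2$ distance between two ranked sequences of sizes is at most the $L^1$ distance between the corresponding kernels (Lemma~\ref{hw}). For fixed $s<t$, the value of $K_n(s,t)$ is decided by comparing the minima of the walk on $[0,s]$ and on $[s,t]$. Dominated convergence then deals with every bounded square.

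Second, the part of the kernel outside a large square requires no new information about the graph. The components appear in the order of independent exponential clocks. Comparing the probability that a clock rings late with the probability that it rings early bounds the late components in terms of the early ones; see \eqref{swap}. The square summability of the limit is obtained along the way.

Third, for the simple graph we do not locate loops or multiple edges. The graph has asymptotically the same probability of being simple with or without its early components, and this alone gives the independence we need.

Several ingredients come from earlier work. The walk, and the principle that size-biasing controls late components, are due to Aldous \cite{A97}. Poissonization and the first moment bound on cycle edges are ideas of \cite{J}; we prove the versions we use. Formula \eqref{cf}, which lets us treat both settings together, is a form of the exponential tilting in \cite{CG}. Lemma~\ref{hw} is a special case of the inequality of Hoffman and Wielandt \cite{HW}, in its version for Hilbert--Schmidt operators, and we prove it directly. Estimates of $\ell^2$ type on matrices indexed by pairs of clusters are used, for another purpose, in \cite{BBN}. A general transfer from multigraphs to simple graphs, by switchings, is given in \cite{Jsw}. I have not found the arguments of Sections~\ref{sizes} and~\ref{simple} in the literature.

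Section~\ref{results} states the theorems. Section~\ref{explo} introduces the exploration, and Section~\ref{poisson} proves that its walk converges. The multigraph is treated in Section~\ref{sizes} and the simple graph in Section~\ref{simple}. Two lemmas on the limit process are proved in the Appendix.

\section{Formulation of the main results}\label{results}

\subsection{The model and the theorems}

Let $\nu=(\nu_k)_{k\ge1}$ be a probability distribution such that
\[
\sum_{k\ge1}k(k-2)\nu_k=0\qquad\text{and}\qquad \nu_2<1 .
\]
Write $\mu$ for its mean. Its second moment is $2\mu$, and $\nu_1>0$. Let $D_1,\dots,D_n$ be independent with law $\nu$, conditioned to have an even sum. If $\nu$ charges only odd integers, $n$ is taken even. Give $D_v$ half-edges to the vertex $v$ and pair all half-edges uniformly at random. This defines the multigraph $\G_n$.

We consider two settings, each with an index $\alpha\in(1,2]$ and a c\`adl\`ag process $Z$.

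\smallskip\noindent
\textbf{(A) Finite third moment.} Here $\beta=\sum_k k(k-1)(k-2)\nu_k<\infty$ and $\alpha=2$. With $B$ a standard Brownian motion,
\[
Z_t=\sqrt{\beta/\mu}\,B_t-\frac{\beta}{2\mu^2}\,t^2 .
\]

\noindent
\textbf{(B) Power law.} Here $\nu_k\sim ck^{-\gamma}$ with $c>0$ and $\gamma\in(3,4)$, and $\alpha=\gamma-2$. We set
\[
Z_t=X_t-c\,\Gamma(-\alpha)\,(t/\mu)^{\alpha},\qquad
\Gamma(-\alpha)=\frac{\Gamma(4-\gamma)}{(\gamma-2)(\gamma-3)},
\]
where $X$ has independent increments and, with $\Pi(\mathrm{d}x)=(c/\mu)x^{-\alpha-1}\dd x$,
\[
\E\, e^{iuX_t}=\exp\int_0^t\!\int_0^\infty(e^{iux}-1-iux)\,e^{-xr/\mu}\,\Pi(\mathrm{d}x)\dd r .
\]

In both settings put
\[
a=a_n=n^{1/(\alpha+1)},\qquad b=b_n=n^{\alpha/(\alpha+1)},
\]
so that $ab=n$ and $a\ge n^{1/3}$. Let $R_t=Z_t-\inf_{[0,t]}Z$. An \emph{excursion interval} is a bounded open interval on which $R$ is positive and at both ends of which $R$ vanishes. Let $\ell^2_\searrow$ be the space of nonincreasing, nonnegative, square summable sequences with the $\ell^2$ metric. Finite sequences are completed with zeros.

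\begin{theorem}\label{main}
Assume {\rm(A)} or {\rm(B)}. Almost surely, the lengths of the excursion intervals can be ranked into a sequence $\mathbf{L}\in\ell^2_\searrow$. If $\mathbf{C}_n$ is the ranked sequence of component sizes of $\G_n$, then $\mathbf{C}_n/b_n\to\mathbf{L}$ in distribution in $\ell^2_\searrow$.
\end{theorem}

\begin{theorem}\label{mainsimple}
The same convergence holds for $\G_n$ conditioned to be simple. It also holds for a graph which, given $D_1,\dots,D_n$, is uniform among the simple graphs with these degrees (and is arbitrary if there is none).
\end{theorem}

Theorem~\ref{main} consists of Theorems~2.1 and~8.3 of \cite{J}. Theorem~\ref{mainsimple} consists of Theorem~2.2 and Conjecture~8.5 of \cite{J}.

\subsection{The limit process}

The two settings enter the proof only through the next two lemmas, whose proofs are postponed to the Appendix. Let $\xi$ be the centered random variable with $\P(\xi=k-2)=k\nu_k/\mu$. For $\operatorname{Re}z\ge0$ define
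\[
\Psi_n(z)=b\,\E\big[e^{-z\xi/a}-1\big],\qquad \Psi(z)=\kappa z^\alpha,
\]
where $\kappa=\beta/(2\mu)$ in setting (A) and $\kappa=c\,\Gamma(-\alpha)/\mu$ in setting (B). In both cases $\kappa>0$.

\begin{lemma}\label{exponent}
The functions $\Psi_n$ converge pointwise to $\Psi$ and are uniformly bounded on bounded subsets of $\{\operatorname{Re}z\ge0\}$. For $z\in i\R$ and $0\le s\le t$,
\begin{equation}\label{cf}
\E\, e^{-z(Z_t-Z_s)}=\exp\int_s^t\big[\Psi(z+r/\mu)-\Psi(r/\mu)\big]\dd r .
\end{equation}
\end{lemma}

In particular, $Z$ is almost surely continuous at each fixed time. For $0<s<t$ put
\[
\Delta(s,t)=\inf_{[s,t]}Z-\inf_{[0,s]}Z .
\]
In setting (A), the following assertions are familiar properties of Brownian motion with drift.

\begin{lemma}\label{paths}
\leavevmode
\begin{enumerate}
\item $Z_T\to-\infty$ in probability as $T\to\infty$.
\item Each fixed $s>0$ lies almost surely in an excursion interval.
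\item Fix $0<s<t$. Almost surely $\Delta(s,t)\ne0$, and $s,t$ lie in the same excursion interval if and only if $\Delta(s,t)>0$.
\end{enumerate}
\end{lemma}

\section{The exploration}\label{explo}

\subsection{The algorithm}

Given the degrees, attach to each vertex $v$ an exponential \emph{clock} $\eta_v$ of rate $D_v$. The clocks are independent of each other and of the pairing. We discover the vertices one by one. A half-edge is \emph{active} if its vertex has been discovered and its partner has not been revealed. Repeat the following step.
\begin{itemize}
\item If no half-edge is active, discover the undiscovered vertex with the smallest clock, and call it a \emph{root}.
\item Otherwise choose an active half-edge, by any fixed rule based on what has been revealed, and reveal its partner. If the partner belongs to an undiscovered vertex, discover that vertex. If not, the partner was active, and we call the new edge a \emph{cycle edge}.
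\end{itemize}
Let $v_1,\dots,v_n$ be the vertices in order of discovery. The components are explored one after the other, in increasing order of their smallest clock.

Given the degrees and the past steps, the next vertex to be discovered is chosen among the undiscovered ones with probability proportional to its degree. For a root, this is the lack of memory of the clocks. For another vertex, it holds because the unrevealed half-edges are uniformly paired. Hence, given the degrees, $(v_1,\dots,v_n)$ has the same \emph{law} as the list of the vertices sorted by increasing clock.

\subsection{The walk}

Define
\[
W(i)=\sum_{j=1}^i(D_{v_j}-2),\qquad \Wb(t)=a^{-1}W(\lfloor bt\rfloor\wedge n).
\]
\emph{Stage $i$} consists of the step that discovers $v_i$ and the steps revealing cycle edges that immediately follow it. Let $A(i)$, $\rho(i)$ and $\sigma(i)$ be the numbers of active half-edges, of roots and of cycle edges at the end of stage $i$; all three vanish for $i=0$. At that moment $i-\rho(i)+\sigma(i)$ edges have been revealed. Counting the half-edges of $v_1,\dots,v_i$ gives
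\begin{equation}\label{count}
W(i)=A(i)-2\rho(i)+2\sigma(i)\ \ge\ -2\rho(i).
\end{equation}
If the components preceding that of $v_i$ have $j$ vertices in total, then $A(j)=0$ and $\rho(i)=\rho(j)+1$, so that
\begin{equation}\label{inside}
W(i)-W(j)+2=A(i)+2\big(\sigma(i)-\sigma(j)\big)\ \ge\ 0 .
\end{equation}

\begin{lemma}\label{minima}
Let $1\le k\le l\le n$ and $d=\min_{k\le i\le l}W(i)-\min_{0\le i\le k}W(i)$. If $v_k$ and $v_l$ are connected, then $d\ge-2$. Otherwise $d\le2\sigma(l)$.
\end{lemma}

\begin{proof}
In the first case, \eqref{inside} holds with the same $j<k$ for all $i\in[k,l]$. In the second case, $A(j)=0$ for some $j\in[k,l)$. For every $i\le k$, \eqref{count} then gives $W(j)=-2\rho(j)+2\sigma(j)\le W(i)+2\sigma(l)$.
\end{proof}

The next result is proved in Section~\ref{poisson}.

\begin{proposition}\label{walk}
$\Wb\to Z$ in distribution in the Skorokhod space $\mathbb{D}[0,\infty)$.
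\end{proposition}

It implies that cycle edges are negligible.

\begin{lemma}\label{cycles}
For every $t>0$, $\sigma(\lfloor bt\rfloor)/a\to0$ in probability.
\end{lemma}

\begin{proof}
Let $l=\lfloor bt\rfloor$ and $M(i)=\max_{j\le i}|W(j)|$. Just after the discovery of $v_i$, the number $A$ of active half-edges equals $A(i)+2(\sigma(i)-\sigma(i-1))$, which is at most $2+2M(i)$ by \eqref{inside}. The undiscovered vertices carry at least $n-i$ half-edges. Until the next discovery, each step therefore reveals a cycle edge with conditional probability at most $A/(A+n-i)$. Summing a geometric series, stage $i$ reveals at most $A/(n-i)$ cycle edges in conditional expectation. For fixed $L$, it follows that
\[
\E\big[\sigma(l);\,M(l)\le La\big]\le\sum_{i\le l}\E\big[\sigma(i)-\sigma(i-1);\,M(i)\le La\big]\le\frac{l\,(2+2La)}{n-l}=O(1).
\]
Finally, $M(l)/a$ is tight by Proposition~\ref{walk}.
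\end{proof}

\section{Poissonization and convergence of the walk}\label{poisson}

We use two textbook facts about real c\`adl\`ag processes $Y_n$ and $Y$.
\begin{itemize}
\item \emph{Aldous's criterion} \cite[Theorems~16.10 and~16.11]{K}. Suppose that the finite-dimensional distributions of $Y_n$ converge to those of $Y$. Suppose also that $Y_n(\theta_n+h_n)-Y_n(\theta_n)\to0$ in probability for all uniformly bounded stopping times $\theta_n$ of $Y_n$ and all positive constants $h_n\to0$. Then $Y_n\to Y$ in distribution in $\mathbb{D}[0,\infty)$.
\item \emph{Random time change} \cite[Theorem~3.1]{W}. Suppose that $Y_n\to Y$ in distribution, and that $\phi_n\ge0$ are nondecreasing c\`adl\`ag processes tending to the identity, locally uniformly in probability. Then $Y_n\circ\phi_n\to Y$ in distribution.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{walk}]
Under a probability $\P_0$, let $(D_v,\eta_v)_{v\ge1}$ be an infinite i.i.d.\ sequence of degrees and clocks. Let $N$ be an independent Poisson variable with mean $n'=n-n^{3/5}$. The degrees and clocks of our model are the first $n$ terms under $\P=\P_0(\,\cdot\mid D_1+\dots+D_n\text{ is even})$. Put $\tau_v=\mu a\eta_v$ and
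\[
S_m(t)=a^{-1}\sum_{v\le m}(D_v-2)\one_{\{\tau_v\le t\}} .
\]

\emph{Step 1: $S_N\to Z$ under $\P_0$.} The points $(\tau_v,D_v)_{v\le N}$ form a Poisson process with intensity $(n'/a)\,\P(\xi=k-2)\,e^{-kr/(\mu a)}\dd r$ at $(r,k)$. So $S_N$ has independent increments, and for $z\in i\R$ the exponential formula reads
\[
\E_0\,e^{-z(S_N(t)-S_N(s))}=\exp\int_s^t\frac{n'}{n}\,e^{-2r/(\mu a)}\big[\Psi_n(z+r/\mu)-\Psi_n(r/\mu)\big]\dd r .
\]
By Lemma~\ref{exponent}, the integrand is locally bounded, uniformly in $n$, and tends to that of \eqref{cf}. This gives the finite-dimensional convergence. By the strong Markov property, the same formula gives the conditional characteristic function of $S_N(\theta_n+h_n)-S_N(\theta_n)$, which is therefore $1+O(h_n)$. Aldous's criterion applies.

\emph{Step 2: $S_N\to Z$ under $\P$.} Let $\omega=\E_0(-1)^{D_1}$; it is less than $1$ because $\nu_1>0$. If $\omega=-1$, then $\P=\P_0$. Otherwise
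\[
\frac{\mathrm{d}\P}{\mathrm{d}\P_0}=\frac{1+(-1)^{D_1+\dots+D_n}}{1+\omega^n},\qquad \omega^n\to0 .
\]
For measurable $f$ with $|f|\le1$, integrating out $D_{N+1},\dots,D_n$ gives
\[
\big|\E_0\big[f(S_N)(-1)^{D_1+\dots+D_n}\big]\big|\le\E_0|\omega|^{(n-N)^+}\to0,
\]
since $n-N\to\infty$ in probability. This proves the claim. Note also that $\P\le3\P_0$ for large $n$.

\emph{Step 3: $S_n\to Z$ under $\P$.} We have $\E_0\big[|D_1-2|\one_{\{\tau_1\le T\}}\big]\le T\,\E_0[D_1^2]/(\mu a)=2T/a$. Hence, for large $n$,
\[
\E\sup_{t\le T}|S_n(t)-S_N(t)|\le6Ta^{-2}\,\E_0|N-n|=O(n^{3/5-2/3})\to0 .
\]

\emph{Step 4: time change.} Let $\phi_n(t)$ be the $(\lfloor bt\rfloor\wedge n)$th smallest of $\tau_1,\dots,\tau_n$, with $\phi_n(t)=0$ if $bt<1$. By Section~\ref{explo}, $\Wb$ has the law of $S_n\circ\phi_n$. Under $\P_0$, the number of $v\le n$ with $\tau_v\le t$ is binomial with mean $n\E_0[1-e^{-D_1t/(\mu a)}]\sim bt$. Divided by $b$, it tends to $t$ in probability, under $\P_0$ and so under $\P$. By monotonicity, $\phi_n$ tends to the identity locally uniformly in probability, and the proposition follows.
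\end{proof}

\section{Study of the component sizes}\label{sizes}

\subsection{Comparing sizes through kernels}

The \emph{kernel} of a countable family of disjoint intervals $I_i\subset\R_+$ is the function $\sum_i\one_{I_i\times I_i}$ on $\R_+^2$. Its integral is $\sum_i|I_i|^2$. The lengths $|I_i|$ are the nonzero eigenvalues of the associated integral operator, which explains the next lemma.

\begin{lemma}[Hoffman--Wielandt]\label{hw}
Let $(I_i)$ and $(J_j)$ be two families of disjoint, possibly empty, intervals, with kernels $F$ and $G$ and with lengths $x=(x_i)$ and $y=(y_j)$ in $\ell^2_\searrow$. Then $\|x-y\|_2^2\le\iint|F-G|$.
\end{lemma}

\begin{proof}
Since $\iint|F-G|=\|x\|_2^2+\|y\|_2^2-2\sum_{i,j}|I_i\cap J_j|^2$, we must show that the last sum is at most $\sum_ix_iy_i$. Write $|I_i\cap J_j|^2=p_{ij}x_iy_j$, with $p_{ij}=0$ if $x_iy_j=0$. As $p_{ij}\le|I_i\cap J_j|/x_i$, each row of $(p_{ij})$ has sum at most $1$. By symmetry, so has each column. Thus $\sum_{i\le k,\,j\le l}p_{ij}\le\min(k,l)$. Both sequences being nonincreasing, for all $u,v>0$ we get
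\[
\sum_{i,j}p_{ij}\one_{\{x_i>u,\ y_j>v\}}\le\sum_i\one_{\{x_i>u,\ y_i>v\}} .
\]
Integrate over $u$ and $v$.
\end{proof}

\subsection{Connection of two vertices}

Let $v_i$ occupy the interval $[i/b,(i+1)/b)$. Each component $C$ then occupies an interval of length $y_C=|C|/b$. Let $K_n$ be the kernel of these intervals, and let $K$ be the kernel of the excursion intervals.

By Skorokhod's representation theorem, we may assume that $\Wb\to Z$ almost surely. We place $\G_n$ and its clocks on the same probability space by sampling them from their conditional law given $\Wb$.

\begin{lemma}\label{twopoint}
For fixed $0<s<t$, $\P\big(K_n(s,t)\ne K(s,t)\big)\to0$.
\end{lemma}

\begin{proof}
Let $\Delta_n=\inf_{[s,t]}\Wb-\inf_{[0,s]}\Wb$. Almost surely $Z$ is continuous at $s$ and $t$, so $\Delta_n\to\Delta(s,t)$. For large $n$, Lemma~\ref{minima} shows that
\[
\Delta_n<-2/a\ \Longrightarrow\ K_n(s,t)=0,\qquad
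\Delta_n>2\sigma(\lfloor bt\rfloor)/a\ \Longrightarrow\ K_n(s,t)=1 .
\]
Both thresholds tend to $0$ in probability, by Lemma~\ref{cycles}. Now apply Lemma~\ref{paths}(3).
\end{proof}

\subsection{The late components}

For a component $C$, let $\zeta_C=b\min_{v\in C}\eta_v$. Given $\G_n$, the $\zeta_C$ are independent exponential variables with rates
\[
\lambda_C=b^{-1}\sum_{v\in C}D_v\ \ge\ y_C .
\]
For $x>0$, let $H_x$ be the union of the components with $\zeta_C\le x$. They are explored before all the others. Let $|H_x|$ be the number of vertices of $H_x$, and put
\[
Q_x=\sum_{C:\ \zeta_C>x}y_C^2 .
\]

\begin{lemma}\label{late}
\leavevmode
\begin{enumerate}
\item For every $x>0$, $\lim_{T\to\infty}\limsup_n\P(|H_x|>Tb)=0$.
\item For every $\varepsilon>0$, $\lim_{x\to\infty}\limsup_n\P(Q_x>\varepsilon)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The number $m$ of components of $H_x$ is at most the number of vertices with $\eta_v\le x/b$. Since $\P\le3\P_0$, we have $\E m\le3n\mu x/b=3\mu xa$. If $|H_x|>Tb$, then $\Wb(T)\ge-2m/a$ by \eqref{count}. So, for every $L>0$,
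\[
\limsup_n\P(|H_x|>Tb)\le\P(Z_T\ge-2L)+3\mu x/L .
\]
Let $T\to\infty$, using Lemma~\ref{paths}(1), and then let $L\to\infty$.

(2) Fix $T$. Call a component \emph{early} if at most $Tb$ vertices are discovered before its root. Let $E=\{|H_1|\le Tb\}$ and $E_C=\{|H_1\setminus C|\le Tb\}$, so that $E\subset E_C$. Given $\G_n$, the event $E_C$ is independent of $\zeta_C$, and $C$ is early on $E_C\cap\{\zeta_C\le1\}$. Therefore
\begin{equation}\label{swap}
\begin{aligned}
\P(\zeta_C>1+x,\ E\mid\G_n)
&\le\frac{e^{-(1+x)\lambda_C}}{1-e^{-\lambda_C}}\,\P(\zeta_C\le1,\ E_C\mid\G_n)\\
&\le\frac{e^{-xy_C}}{y_C}\,\P(C\text{ is early}\mid\G_n),
\end{aligned}
\end{equation}
where we used $e^{\lambda_C}-1\ge\lambda_C\ge y_C$. Multiplying by $y_C^2$, summing and taking expectations gives
\[
\E[Q_{1+x};\,E]\le\E\sum_{C\text{ early}}y_Ce^{-xy_C}.
\]
Let $0<\delta\le1$. At most $1+T/\delta$ early components have $y_C>\delta$, and each contributes at most $1/x$ to the sum. The other early components occupy disjoint subintervals of $[0,T+2]$, at every point $s$ of which $K_n(s,s+\delta)=0$. By Lemma~\ref{twopoint} and dominated convergence,
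\[
\limsup_n\E[Q_{1+x};\,E]\le\frac{1+T/\delta}{x}+\int_0^{T+2}\P\big(K(s,s+\delta)=0\big)\dd s .
\]
The integral tends to $0$ with $\delta$, by Lemma~\ref{paths}(2). Hence the left-hand side tends to $0$ as $x\to\infty$. By Markov's inequality, the limit in (2) is at most $\limsup_n\P(|H_1|>Tb)$. Let $T\to\infty$ and use (1).
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}

By Lemma~\ref{twopoint} and dominated convergence, for every $T$,
\begin{equation}\label{local}
\E\iint_{[0,T]^2}|K_n-K|\to0 .
\end{equation}
If $|H_x|\le(T-1)b$, then $H_x$ occupies a subset of $[0,T]$, and the integral of $K_n$ outside $[0,T]^2$ is at most $Q_x$. Lemma~\ref{late} thus gives, for every $\varepsilon>0$,
\begin{equation}\label{tail}
\lim_{T\to\infty}\limsup_n\P\Big(\iint_{\R_+^2\setminus[0,T]^2}K_n>\varepsilon\Big)=0 .
\end{equation}
By \eqref{local} and \eqref{tail}, the sequence $(K_n)$ is Cauchy in probability in $L^1(\R_+^2)$. It therefore converges in probability in that space, and \eqref{local} identifies the limit as $K$. In particular $\iint K<\infty$ almost surely. So the excursion lengths are square summable and can be ranked into $\mathbf{L}\in\ell^2_\searrow$. By Lemma~\ref{hw},
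\[
\|\mathbf{C}_n/b-\mathbf{L}\|_2^2\le\iint|K_n-K|\to0\qquad\text{in probability},
\]
which proves the theorem. \qed

\begin{remark}
The limit theorems for the depth-first walk in \cite{J} (Theorem~3.1 and Corollary~8.2 there) also follow. Choose active half-edges by the depth-first rule. Up to time $bt$, that walk differs from $W$ by at most twice the number of cycle edges in the components of $v_1,\dots,v_{\lfloor bt\rfloor}$. If $T>t$ and $K_n(t,T)=0$, this number is at most $\sigma(\lfloor bT\rfloor)$, which is negligible by Lemma~\ref{cycles}. Moreover, $\lim_n\P(K_n(t,T)=1)=\P(K(t,T)=1)$ tends to $0$ as $T\to\infty$.
\end{remark}

\section{Study of the simple graph}\label{simple}

We use the classical estimate for the probability of simplicity \cite[Theorem~7.12]{H}. Consider deterministic degree sequences with even sums and lengths tending to infinity. If their empirical distributions converge to $\nu$, together with the first two moments, then the probability that the configuration model is simple tends to $\exp(-\theta/2-\theta^2/4)$, where $\theta=\sum_kk(k-1)\nu_k/\mu$. Here $\theta=1$, so the limit is $p=e^{-3/4}$. By passing to subsequences, the statement extends to random degree sequences, with convergence in probability in both the hypothesis and the conclusion.

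\begin{proof}[Proof of Theorem~\ref{mainsimple}]
Fix $x$. Let $\mathcal S$ be the event that $\G_n$ is simple, and $\mathcal S_x\supset\mathcal S$ the event that $\G_n\setminus H_x$ is simple. Let $\mathcal F$ be generated by the degrees, the clocks, and $H_x$ with its pairing. Since $H_x$ is the union of the components meeting $\{v:\eta_v\le x/b\}$, the half-edges outside $H_x$ are uniformly paired given $\mathcal F$.

The degrees of $\G_n$ satisfy the hypothesis above, by the law of large numbers and the bound $\P\le3\P_0$. So do those of $\G_n\setminus H_x$. Indeed, $|H_x|/n\to0$ in probability by Lemma~\ref{late}(1), and
\[
\frac1n\sum_{v\in H_x}D_v^2\le\frac{L^2|H_x|}{n}+\frac1n\sum_{v\le n}D_v^2\one_{\{D_v>L\}}
\]
for every $L$, so the left-hand side tends to $0$ in probability. Consequently
\[
p_n:=\P(\mathcal S\mid D_1,\dots,D_n)\to p\qquad\text{and}\qquad\P(\mathcal S_x\mid\mathcal F)\to p
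\]
in probability. The nested events $\mathcal S\subset\mathcal S_x$ thus have the same limiting probability, and $\P(\mathcal S_x\setminus\mathcal S)\to0$.

Let $f$ be bounded and Lipschitz on $\ell^2_\searrow$, and let $\mathbf{C}_{n,x}$ be the ranked component sizes of $H_x$. This sequence is $\mathcal F$-measurable, so
\[
\E\big[f(\mathbf{C}_{n,x}/b)(\one_{\mathcal S}-p)\big]=\E\big[f(\mathbf{C}_{n,x}/b)(\P(\mathcal S_x\mid\mathcal F)-p)\big]+o(1)\to0 .
\]
By Lemma~\ref{hw}, $\|\mathbf{C}_n/b-\mathbf{C}_{n,x}/b\|_2^2\le Q_x$. Letting $x\to\infty$ and using Lemma~\ref{late}(2) and Theorem~\ref{main}, we obtain
\[
\E\big[f(\mathbf{C}_n/b)\one_{\mathcal S}\big]\to p\,\E f(\mathbf{L}).
\]
Dividing by $\P(\mathcal S)$ proves the first assertion. For the second, recall that $\G_n$ is a uniform simple graph given its degrees and $\mathcal S$. Outside the event $\{p_n=0\}$, whose probability tends to $0$, the law in question therefore has density $\one_{\mathcal S}/p_n$ with respect to that of $\G_n$. The $L^1$ distance from this density to $\one_{\mathcal S}/p$ is at most $\E|1-p_n/p|$, which tends to $0$.
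\end{proof}

\appendix
\section{The two lemmas on the limit process}

\begin{proof}[Proof of Lemma~\ref{exponent}]
Let $g(w)=e^{-w}-1+w$. Since $\E\xi=0$, we have $\Psi_n(z)=a^\alpha\,\E g(z\xi/a)$. On any half-plane $\{\operatorname{Re}w\ge-M\}$, $|g(w)|$ is at most a constant times $\min(|w|,|w|^2)$. As $\xi\ge-1$, the bounds below are uniform for $z$ in a bounded subset of $\{\operatorname{Re}z\ge0\}$.

In setting (A), $\E\xi^2=\beta/\mu$. The variable $a^2g(z\xi/a)$ is $O(\xi^2)$ and tends to $z^2\xi^2/2$, so dominated convergence proves the first assertion. Both sides of \eqref{cf} equal $\exp\big(\kappa z^2(t-s)+\kappa z(t^2-s^2)/\mu\big)$.

In setting (B), $\P(\xi=j)\sim(c/\mu)j^{-\alpha-1}$. With $x_n=\lceil ax\rceil/a\ge x$,
\[
\Psi_n(z)=O(a^{\alpha-2})+\int_0^\infty g(zx_n)\,a^{\alpha+1}\P(\xi=ax_n)\dd x ,
\]
where the first term comes from $\xi=-1$. The integrand is $O(\min(x^{-\alpha},x^{1-\alpha}))$, which is integrable. So $\Psi_n(z)$ is bounded and tends to $\int g(zx)\,\Pi(\mathrm{d}x)=(c/\mu)\Gamma(-\alpha)z^\alpha=\Psi(z)$. Next, the identity $g(w+v)-g(v)=g(w)e^{-v}+wg'(v)$ gives, for $q\ge0$,
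\[
\Psi(z+q)-\Psi(q)=\int g(zx)e^{-qx}\,\Pi(\mathrm{d}x)+z\Psi'(q).
\]
Put $q=r/\mu$ and integrate over $r\in[s,t]$. The first term gives the exponent of $X_t-X_s$. The second gives that of the drift, because $\mu\Psi(t/\mu)=c\,\Gamma(-\alpha)(t/\mu)^\alpha$. This is \eqref{cf}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{paths}]
We follow the classical arguments for Brownian motion, using \eqref{cf} and the homogeneity of $\Psi$. Throughout, $z\in i\R$.

(1) As $T\to\infty$,
\[
\E\, e^{-zZ_T/T^\alpha}=\exp\Big(T^{\alpha+1}\int_0^1\big[\Psi(zT^{-\alpha-1}+q/\mu)-\Psi(q/\mu)\big]\dd q\Big)\to e^{z\mu\Psi(1/\mu)} .
\]
So $Z_T/T^\alpha\to-\mu\Psi(1/\mu)<0$ in probability.

(2) As $h\downarrow0$,
\[
\E\, e^{-z(Z_s-Z_{s-h})/h^{1/\alpha}}=\exp\Big(\frac1h\int_{s-h}^s\big[\Psi(z+h^{1/\alpha}r/\mu)-\Psi(h^{1/\alpha}r/\mu)\big]\dd r\Big)\to e^{\Psi(z)} .
\]
The limit corresponds to a centered, nondegenerate stable law, which charges $(0,\infty)$. Hence the event that $Z_s>Z_{s-1/j}$ for infinitely many $j$ has positive probability. Since $Z$ is almost surely continuous at $s$, this is, up to a null set, a tail event for the independent variables $Z_{s-1/(j+1)}-Z_{s-1/j}$. By Kolmogorov's zero--one law it has probability one. Thus $R_s>0$ almost surely.

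It remains to check that $\{R>0\}$ is almost surely the union of the excursion intervals. Since $R_0=0$, it suffices that the zero set of $R$ be unbounded and closed. It is unbounded by (1), because $R$ vanishes at the first passage time of $Z$ below any negative level. In setting (A) it is closed by continuity. In setting (B), $Z$ has no negative jumps, so $R$ is c\`adl\`ag with the same jumps as $Z$. A limit $t$ of zeros which is not a zero must then be a jump time with $R_{t-}=0$. By the compensation formula, the expected number of such times is
\[
\int_0^\infty\!\!\int_0^\infty\P(R_{t-}=0)\,e^{-xt/\mu}\dd t\;\Pi(\mathrm{d}x)=0,
\]
since $R_{t-}=R_t>0$ almost surely for each fixed $t>0$.

(3) Let $s<v<t$. As $|u|\to\infty$, $\operatorname{Re}\Psi(iu+r/\mu)\sim\kappa|u|^\alpha\cos(\pi\alpha/2)$ uniformly in $r\in[s,v]$, and the cosine is negative. So $Z_v-Z_s$ has an integrable characteristic function, and hence a density. The three terms on the right of
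\[
\inf_{[v,t]}Z-\inf_{[0,s]}Z=R_s+(Z_v-Z_s)+\Big(\inf_{[v,t]}Z-Z_v\Big)
\]
are independent. Almost surely, the left-hand side is therefore nonzero for all rational $v\in(s,t)$. If $R_s>0$ and $\Delta(s,t)=0$, right-continuity would make it vanish for all $v$ close to $s$. Thus $\Delta(s,t)\ne0$ almost surely.

If $\Delta(s,t)>0$, then $R>0$ on $[s,t]$, and $[s,t]$ lies in one excursion interval by the proof of (2). If $\Delta(s,t)<0$, then $R$ vanishes at the first passage time of $Z$ below $\inf_{[0,s]}Z$, which belongs to $[s,t]$.
\end{proof}

\end{document}
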